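# The tensor-vector-scalar theories in which gravity travels at the speed of light on every background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skordis and Złośnik found a class of relativistic MOND theories whose tensor modes travel at the speed of light. We determine the complete class for actions containing a unit timelike vector, any number of scalars and an arbitrary function of their first derivatives. The two tensor modes decouple and propagate on the light cone of every background if and only if the Lagrangian is independent of the shear of the vector, apart from one new cubic coupling. Any other theory with an invertible shear kinetic term can be luminal for at most finitely many values of one coupling constant. Such tuned theories exist, and we construct a family of them with a MOND limit. We also derive the transport of the wave amplitude on arbitrary backgrounds. It is that of General Relativity unless a further mode is luminal. In Aether Scalar Tensor theory this happens, and gravitational waves convert into vector waves at a rate that we compute.

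## Introduction

Modified Newtonian Dynamics (MOND) [1] attributes the mass discrepancy of galaxies to a change in the law of gravity at low accelerations. Its relativistic versions usually supplement the metric with a timelike vector and a scalar, as in Tensor-Vector-Scalar (TeVeS) theory [2]. These fields form a medium for gravitational waves (GW) and generally alter their speed $c_T$. The nearly simultaneous arrival of GW170817 and its gamma-ray counterpart [3] requires

$$|c_T^2-1|\lesssim10^{-15}.\tag{1}$$

This excluded the original TeVeS theory [4], together with many models of dark energy [5].

Skordis and Złośnik [6] showed that the TeVeS framework survives if one coefficient in the vector kinetic term vanishes. They established $c_T=1$ on Friedmann-Robertson-Walker (FRW) backgrounds and to first order in the potentials of inhomogeneities, and explained it by an argument for hypersurface-orthogonal vector fields. Aether Scalar Tensor (AeST) theory [7] grew out of that work.

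Later studies on curved backgrounds have concerned Einstein-aether theory [8]. Streibert, Silva and Zumalacárregui [9] treated a slightly tilted aether and found that luminal waves remain luminal. Dong, Mukohyama and Liu [10] developed geometric optics on twist-free backgrounds, finding the flat-space tensor speed and a conserved graviton number. Similar results exist for Horndeski theory [11]. These works begin with a given Lagrangian. They do not determine which theories are luminal on all backgrounds.

In this article we address that question for Lagrangians with arbitrary dependence on first derivatives, assuming neither symmetry, weak fields nor vanishing twist. We find the largest class that is luminal without tuning, and it is strictly larger than the class of [6]. We then show that tuned theories exist outside it, and finally we determine how the amplitude evolves.

## Rudiments of the general theory

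Consider a metric $g_{\mu\nu}$, a unit timelike vector $u_\mu$ and $N$ scalars $\phi^A$, with action

$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[f(\phi)R+\mathcal L(\phi,X)\big]+S_m,\qquad f>0.\tag{2}$$

Matter couples only to $g_{\mu\nu}$, and its Lagrangian contains no derivatives of the metric. With $\gamma_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, write

$$\nabla_\mu u_\nu=\sigma_{\mu\nu}+\tfrac13\theta\gamma_{\mu\nu}+\varpi_{\mu\nu}-u_\mu a_\nu,\qquad \nabla_\mu\phi^A=p^A_\mu-q^Au_\mu .\tag{3}$$

Here $\sigma$, $\theta$, $\varpi$ and $a$ are the shear, expansion, twist and acceleration, and $p^A$ is spatial. We identify the twist with the vector $\epsilon^{kij}\varpi_{ij}$. The argument $X=(\sigma,\theta,\varpi,a,q^A,p^A)$ comprises all first derivatives.

We take $\mathcal L$ to be any rotation-invariant $C^2$ function, defined for each $\phi$ on a convex, open, rotation-invariant set of $X$. Parity violation is allowed, and so is the $|p|^3$ term characteristic of MOND. "Every background" will mean every value of $(\phi,X)$ in this domain.

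The single-metric theories of [6] use a timelike vector $B_\mu=e^{-\phi}u_\mu$. Once their auxiliary field is eliminated, they have the form (2) with $N=f=1$. The shear enters them only through $-4d_{13}e^{-2\phi}\sigma_{\mu\nu}\sigma^{\mu\nu}$, and the condition of [6] is $d_{13}=0$. AeST has $N=f=1$ and

$$\mathcal L=-\tfrac12K_BF_{\mu\nu}F^{\mu\nu}+2(2-K_B)\,a\cdot p-(2-K_B)\,p\cdot p-\mathcal F(p\cdot p,q),\tag{4}$$

where $F_{\mu\nu}=2\nabla_{[\mu}u_{\nu]}$ and $K_B>0$.

Propagation speeds are determined by the principal symbol of the field equations modulo gauge transformations (see [12] for the general method). Work at one point, in an orthonormal frame comoving with $u$, and take a covector $\xi_\mu=(\omega,k_i)$. If $\omega\ne0$, which includes all null covectors, the condition $u^\mu\delta g_{\mu\nu}=0$ fixes the gauge of the symbol completely. The remaining $N+9$ amplitudes are

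$$\delta g_{ij}=2h_{ij},\qquad \delta u_i=b_i,\qquad \delta\phi^A=\psi^A .$$

Keeping only derivatives of the perturbations, and replacing $\partial_\mu$ by $\xi_\mu$, gives

$$\delta(\nabla_\mu u_\nu)=\xi_\mu b_\nu+\omega h_{\mu\nu},\qquad \delta(\nabla_\mu\phi^A)=\xi_\mu\psi^A .\tag{5}$$

Thus $\delta\sigma$ is the traceless part of $\omega h_{ij}+k_{(i}b_{j)}$, and

$$\delta\theta=\omega\,{\rm tr}\,h+k\cdot b,\quad \delta\varpi=k\times b,\quad \delta a=\omega b,\quad \delta q^A=\omega\psi^A,\quad \delta p^A=k\psi^A .\tag{6}$$

Since $X$ is linear in the first derivatives of the fields, $\mathcal L$ contributes to the symbol only through its Hessian $\mathcal L''$ with respect to $X$. Adding the Fierz-Pauli form, the symbol is the quadratic form

$$\begin{aligned}\mathcal P={}&f\Big\{(\omega^2-k^2)\big[h\cdot h-({\rm tr}\,h)^2\big]+2|hk|^2-2({\rm tr}\,h)\,k\cdot hk\Big\}\\&-2f_{,A}\psi^A\big[k\cdot hk+(\omega^2-k^2)\,{\rm tr}\,h\big]+\tfrac12\mathcal L''(\delta X,\delta X).\end{aligned}\tag{7}$$

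A dot denotes full contraction, and we use the same letter for a quadratic form and its bilinear form. Equation (7) is exact on any background, and the wave polarizations for given $\xi$ form its kernel. On the light cone we normalize $\xi=(1,n)$ with $|n|=1$. We write ${\rm TT}(n)$ for the two-dimensional space of traceless symmetric tensors $e$ with $en=0$.

The field equations at a point do not restrict $X$, provided the symbol has only a gauge kernel for an open set of $\xi$. Indeed, they can be solved for second derivatives unless one fixed nonzero amplitude is annihilated by the symbol for all $\xi$. No such amplitude is pure gauge for an open set of $\xi$.

## Tensor mode propagation on general backgrounds

We say that the tensor modes *decouple* at $X$ if $(h,b,\psi)=(e,0,0)$ lies in the kernel of $\mathcal P$ on the light cone, for every $n$ and every $e\in{\rm TT}(n)$. This says that the wavefronts of General Relativity (GR) are wavefronts of the theory.

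On the light cone, the terms of (7) containing $f$ annihilate $(e,0,0)$. This amplitude changes only the shear, by $\delta\sigma=e$. Define the traceless symmetric tensor $T=\partial\mathcal L/\partial\sigma$. Decoupling then means that $e\cdot\delta T=0$ for every variation (6). Because $h$ is arbitrary, $\delta\sigma$ and $\delta\theta$ may be varied independently of $b$. The conditions are therefore

$$e\cdot\frac{\partial T}{\partial\sigma_{kl}}=0=e\cdot\frac{\partial T}{\partial\theta},\tag{8}$$

$$e\cdot\Big[b_k\frac{\partial T}{\partial a_k}+(n\times b)_k\frac{\partial T}{\partial\varpi_k}\Big]=0,\qquad e\cdot\Big[\frac{\partial T}{\partial q^A}+n_k\frac{\partial T}{\partial p^A_k}\Big]=0,\tag{9}$$

for all $n$, $b$ and $e\in{\rm TT}(n)$.

Since ${\rm TT}(-n)={\rm TT}(n)$, the two terms in each bracket of (9) vanish separately. Now fix a unit vector $v$. The spaces ${\rm TT}(n)$ with $n\perp v$ contain $v\otimes v-w\otimes w$ and $v\otimes w+w\otimes v$ for every unit $w\perp v$. These tensors span all traceless symmetric tensors.

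It follows that $T$ is independent of $\sigma$, $\theta$, $a$ and $q^A$. It is also independent of $\varpi$: for given $v$, every $n\perp v$ admits a $b$ with $n\times b=v$, so that $v_k\,\partial T/\partial\varpi_k=0$.

Only the dependence on $p^A$ remains, subject to $n_k\,e\cdot\partial T/\partial p^A_k=0$. Appendix A shows that the general rotation-covariant solution is the traceless part of $\beta_{AB}(\phi)\,p^A\otimes p^B$. Integrating in $\sigma$ gives

$$\boxed{\ \mathcal L=\mathcal L_0(\phi,\theta,\varpi,a,q,p)+\beta_{AB}(\phi)\,\sigma^{\mu\nu}\nabla_\mu\phi^A\nabla_\nu\phi^B\ }\tag{10}$$

with $\mathcal L_0$ and the symmetric matrix $\beta_{AB}$ arbitrary.

Conversely, suppose that (10) holds and that $e$ is traceless and transverse to $k$. The only possible contribution of $\mathcal L''$ to the pairing of $(e,0,0)$ with another amplitude is proportional to $\beta_{AB}\,p^A\cdot(ek)\,\psi^B$, which vanishes. Hence, on or off the light cone,

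$$\mathcal P\big((e,0,0),(h,b,\psi)\big)=f\,(\omega^2-k^2)\,e\cdot h .\tag{11}$$

We have proved the following.

**Result 1.** *The tensor modes of (2) decouple on every background if and only if $\mathcal L$ has the form (10). In that case the characteristic determinant contains the factor $(g^{\mu\nu}\xi_\mu\xi_\nu)^2$, and both tensor polarizations travel exactly on the light cone.*

In particular, the $d_{13}=0$ theories of [6] and AeST are luminal in strong fields and for a twisting vector field.

The $\beta$ term is not a shear-free Lagrangian plus a total derivative. Take $N=1$ and $h=n\otimes v+v\otimes n$, with $v$ the part of $p$ transverse to $n$. The $\beta$ term pairs this $h$ with $\psi$ in (7), whereas no shear-free theory does, and total derivatives do not change the symbol.

## Beyond decoupling

The bound (1) concerns only a speed. A wave could mix with the other fields and still travel on the light cone, so Result 1 does not settle the question.

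We therefore call a theory *luminal* at $(X,n)$ if the kernel of $\mathcal P$ at $\xi=(1,n)$ has dimension at least two. No assumption is made about the polarizations. Any theory with two GW polarizations travelling at the speed of light meets this condition.

Given any $\mathcal L$, consider the one-parameter family

$$\mathcal L_t=\mathcal L+t\Big(\theta^2+a\cdot a+\sum_A(q^A)^2\Big).\tag{12}$$

In the notation of [6], changing $t$ shifts the coefficients $d_2$, $d_4$, $d_7$ and $d_8$, which that work leaves free. We assume that the kinetic form of traceless metric perturbations,

$$M(h,h)=f\,h\cdot h+\tfrac12\frac{\partial^2\mathcal L}{\partial\sigma\,\partial\sigma}(h,h),\tag{13}$$

is nondegenerate. It does not depend on $t$. In Einstein-aether theory the assumption reads $c_{13}\neq1$.

On the light cone the symbol of (12) is $\mathcal P+t\Pi$, where

$$\Pi=({\rm tr}\,h+n\cdot b)^2+b\cdot b+\sum_A(\psi^A)^2 .\tag{14}$$

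This form is positive semidefinite and has rank $N+4$. Its kernel consists of the amplitudes $(h,0,0)$ with $h$ traceless.

Fix $X$ and $n$, and suppose that the theory is luminal there for $N+5$ distinct values of $t$. The minors of order $N+8$ of $\mathcal P+t\Pi$ are polynomials in $t$ of degree at most $N+4$. They therefore vanish identically, and the theory is luminal for all $t$.

Choose $t_0$ at which the rank of $\mathcal P+t\Pi$ is largest, and let $Z_n$ be the kernel there. For $t$ near $t_0$, eliminating a complement of $Z_n$ leaves the Schur complement

$$(t-t_0)\,\Pi|_{Z_n}+O\big((t-t_0)^2\big).$$

This must vanish, since the rank cannot increase. Hence $\Pi|_{Z_n}=0$, and semidefiniteness gives $Z_n\subset\ker\Pi$. So $Z_n$ is a space of traceless metric perturbations, of dimension at least two, that lies in the kernel of $\mathcal P$ itself.

Restricted to traceless $h$ with $b=\psi=0$, the symbol on the light cone is

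$$M(h,h)-f\big(h\cdot h-2|hn|^2\big).\tag{15}$$

Suppose that the luminality assumption holds for every $n$. Then (15) has a kernel of dimension at least two for every $n$. Appendix B shows that this forces $M(h,h)=f\,h\cdot h$. The form (15) then equals $2f|hn|^2$, whose kernel is ${\rm TT}(n)$. Thus $Z_n={\rm TT}(n)$ for every $n$, and the tensor modes decouple at $X$. Combining this with Result 1 gives our main conclusion.

**Result 2.** *Let $M$ be nondegenerate throughout the domain. Then exactly one of the following holds.*

1. *$\mathcal L$ has the form (10), and every $\mathcal L_t$ is luminal on every background in every direction.*
2. *There are a background and a direction at which $\mathcal L_t$ is luminal for at most $N+4$ values of $t$.*

The nondegeneracy assumption can be dropped if one asks about linear spaces of theories. Fix $f$, and consider a linear space of everywhere luminal Lagrangians that contains the bracket in (12). For any member $\mathcal L$ and any $X$, a small multiple of $\mathcal L$ has nondegenerate $M$ at $X$. The argument above gives (8) and (9) for that multiple, and these conditions are linear in $\mathcal L$. Therefore *(10) is the unique maximal linear space of luminal Lagrangians containing the bracket in (12).*

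Tests on nearly homogeneous backgrounds cannot identify this class. Consider $f=1$ and $\mathcal L=c\,a\cdot a+\lambda\,\sigma^{\mu\nu}a_\mu a_\nu$ with $c\ne0$, on a static background. The tensor modes mix with $b$ through the term $2\lambda\omega^2\,(ea)\cdot b$ in (7). Eliminating $b$, and using $|ea|^2=\frac12(e\cdot e)|a_\perp|^2$, gives

$$c_T^2-1=\frac{\lambda^2|a_\perp|^2}{2c}+O(\lambda^3),$$

where $\perp$ denotes the part transverse to $n$. This theory has $c_T=1$ on FRW and to first order in the potentials, yet it is not luminal.

## Tuned luminal theories

The exceptional values of $t$ in Result 2 do occur. Take $N=1$ and

$$\mathcal L=-\tfrac12K_BF_{\mu\nu}F^{\mu\nu}+\mathcal G(\phi,\theta,q,p,W),\qquad W_\nu=V^\mu\nabla_\mu u_\nu,\qquad V^\mu=u^\mu+\kappa(\phi)\nabla^\mu\phi,\tag{16}$$

with $\mathcal G$ and $\kappa$ arbitrary. The spatial vector $W$ contains $\kappa\,\sigma p$. The second shear derivative of $\mathcal L$ in the direction $h$ is consequently $\kappa^2\mathcal G_{,WW}(hp,hp)$. If $\kappa\neq0$ and $\mathcal G$ is nonlinear in $W$, the theory is not of the form (10).

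For $\xi=(1,n)$ with $V^\mu\xi_\mu\neq0$, and any $e\in{\rm TT}(n)$, consider the amplitude

$$r=(e,b,0),\qquad b=-\frac{\kappa\,ep}{V^\mu\xi_\mu}.\tag{17}$$

Note that $n\cdot b=0$. We pair $r$ with an arbitrary amplitude $(h',b',\psi')$ and examine each contribution to (7).

- The terms containing $f$ vanish, because $e\in{\rm TT}(n)$ and $\psi=0$.
- The Maxwell term is proportional to $\xi^2\,b\cdot b'-(n\cdot b)(n\cdot b')$, which vanishes.
- Under $r$ we have $\delta\theta=\delta q=\delta p=0$. By (5), also $\delta W=(V^\mu\xi_\mu)\,b+\kappa\,ep=0$. All terms with second derivatives of $\mathcal G$ therefore vanish.
- The last contribution is $\mathcal G_{,W}$ contracted with the mixed second variation of $W$. That variation is $\kappa\psi'\xi^\mu(\xi_\mu b_\nu+e_{\mu\nu})=0$.

Thus $r$ lies in the kernel. Luminality is a closed condition in $(X,n)$, so it extends by continuity to $V^\mu\xi_\mu=0$.

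**Result 3.** *Every theory (16) is luminal on every background. Wherever $V^\mu\xi_\mu\ne0$, it has two luminal modes with the metric polarizations of GR, accompanied by the vector oscillation (17).*

The wave drags the vector field by just the amount needed to leave $W$ unchanged. A Maxwell term allows this at no cost on the light cone. An additional $a\cdot a$ term does not, in agreement with Result 2.

This family contains MOND theories. Take $f=1$, constant $\kappa$, and

$$\mathcal G=\mathcal J(W\cdot W)-c_2\theta^2-\nabla_\mu\phi\nabla^\mu\phi .$$

Consider a static metric, with $u$ along the Killing vector and $\phi$ constant. Then $W=a$, and the metric and vector equations do not involve $\kappa$. The vector equation holds by time-reflection symmetry. The scalar equation reduces to $\kappa\nabla_\mu(\mathcal J'\,a\cdot a\,u^\mu)=0$, which holds by staticity.

The static solutions with constant $\phi$ are therefore those of the Lagrangian $R+j(a\cdot a)$, with $j(x)=K_Bx+\mathcal J(x)$. This is the known MOND mechanism of [13]. For $ds^2=-(1+2\Psi)dt^2+(1-2\Phi)d\vec x^{\,2}$ its weak-field limit is

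$$\Phi=\Psi,\qquad \vec\nabla\cdot\big[(1-\tfrac12j')\vec\nabla\Psi\big]=4\pi G\rho .\tag{18}$$

MOND dynamics and the corresponding lensing follow if $j'\simeq2(1-|a|/a_0)$ at small $|a|$.

## Beyond the propagation speed

We return to the class (10) and determine the amplitude in geometric optics [14]. We first set $f=1$. Let the background solve the field equations, and expand a perturbation as

$$(U_0+\epsilon U_1+\dots)\,e^{i\Theta/\epsilon},\qquad \xi_\mu=\nabla_\mu\Theta,\qquad \xi^2=0 .$$

As usual, we consider waves that do not excite matter at leading order.

At order $\epsilon^{-2}$, the amplitude $U_0$ must lie in the kernel of $\mathcal P$. At order $\epsilon^{-1}$, contraction with another kernel element removes $U_1$, because $\mathcal P$ is symmetric. The transport equation therefore follows from the second variation of the action restricted to kernel amplitudes. Terms without derivatives of the perturbations do not contribute to it. Neither do terms containing $\nabla^\mu h_{\mu\nu}$ or $\nabla^\mu b_\mu$ in which these are the only derivatives, since the amplitudes are transverse.

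Suppose that $U_0=(e,0,0)$, which is automatic if no further mode is luminal. To compute the second variation, deform $\gamma_{\mu\nu}$ while holding fixed $u_\mu$, $u^\mu$, $\phi^A$ and the volume form. The quantities $\theta$, $F_{\mu\nu}$, $a_\mu$, $\varpi_{\mu\nu}$, $q^A$ and $p^A_\mu$ do not change. Hence $\mathcal L_0$ depends on the deformation without derivatives. For the remaining term, we have

$$\sigma^{\mu\nu}p^A_\mu p^B_\nu=-\tfrac12(\pounds_u\gamma^{\mu\nu})\,p^A_\mu p^B_\nu-\tfrac13\theta\,p^A\cdot p^B ,$$

and one integration by parts removes the derivative from $\gamma^{\mu\nu}$.

All derivative terms thus come from the Einstein-Hilbert action, which gives $-\nabla_\rho h_{\mu\nu}\nabla^\rho h^{\mu\nu}+2(\nabla^\mu h_{\mu\nu})^2$. Let $\mathcal T$ denote $2\xi^\mu\nabla_\mu+\nabla_\mu\xi^\mu$ followed by projection onto the screen orthogonal to $u$ and $\xi$. We obtain

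$$\mathcal Te=0,\qquad \nabla_\mu\big(|e|^2\xi^\mu\big)=0 .\tag{19}$$

These are the transport laws of GR: the polarization is parallel transported and the graviton number is conserved.

For general $f$, the rescaling $g_{\mu\nu}\to fg_{\mu\nu}$, $u_\mu\to\sqrt f\,u_\mu$ maps the theory to one with $f=1$ and preserves the form (10). The conserved current then becomes $f|e|^2\xi^\mu$, as in the scalar-tensor case [11].

AeST needs separate treatment. For (4), any amplitude $(0,b,0)$ with $n\cdot b=0$ also lies in the kernel on the light cone. The Maxwell term annihilates it as above, and the term $a\cdot p$ pairs it only through $(n\cdot b)\psi'=0$. The light cone is therefore at least a fourfold characteristic on every background, and we must allow $U_0=(e,b,0)$ with $b$ transverse.

Write $a\cdot p=u^\nu F_{\nu\mu}\nabla^\mu\phi$, and vary with $\delta g_{\mu\nu}=2h_{\mu\nu}$ and $\delta u_\mu=b_\mu$. The unit constraint, $q$ and $p\cdot p$ generate no derivatives of $h$ or $b$. Up to total derivatives and terms without derivatives, the Maxwell term gives

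$$-K_B\nabla_\mu b_\nu\nabla^\mu b^\nu+K_B(\nabla_\mu b^\mu)^2-4K_Bh^{\mu\alpha}F_\mu{}^\nu(\nabla_\nu b_\alpha-\nabla_\alpha b_\nu),$$

and the term $2(2-K_B)\,a\cdot p$ gives

$$2(2-K_B)\big[b^\nu(\nabla_\nu b_\mu-\nabla_\mu b_\nu)\nabla^\mu\phi-2h^{\mu\alpha}p_\mu u^\nu\nabla_\nu b_\alpha\big].$$

Terms in which a derivative index is contracted with $h$ or $b$ drop out by transversality. The term containing $b^\nu\nabla_\mu b_\nu$ loses its derivative on integration by parts. What remains of the quadratic Lagrangian is

$$-\nabla_\rho h_{\mu\nu}\nabla^\rho h^{\mu\nu}-K_B\nabla_\mu b_\nu\nabla^\mu b^\nu-4h^{\mu\alpha}\big[K_BF_\mu{}^\nu+(2-K_B)p_\mu u^\nu\big]\nabla_\nu b_\alpha .$$

At order $\epsilon^{-1}$ its equations are

$$\mathcal Te=2\,(C\otimes b)^{\rm TT},\qquad K_B\mathcal Tb=-2\,eC,\qquad C_\mu=K_BF_{\mu\nu}\xi^\nu+(2-K_B)(u^\nu\xi_\nu)\,p_\mu .\tag{20}$$

**Result 4.** *In every theory (10), a wave whose leading amplitude is purely tensorial obeys the transport law of GR, with conserved current $f|e|^2\xi^\mu$. In AeST, the tensor and transverse vector amplitudes instead obey (20), which conserves the sum $(|e|^2+K_B|b|^2)\,\xi^\mu$.*

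The conservation law follows by contracting the two equations in (20) with $\bar e$ and $\bar b$ and adding the real parts. The mixing is analogous to graviton-photon conversion in a magnetic field [15], and it does not depend on the free function $\mathcal F$ except through the background.

For an initially tensorial wave, one iteration of (20) gives the fraction of the flux converted into vector waves:

$$P=\frac1{2K_B}\Big|\int C_\perp\,d\lambda\Big|^2 .\tag{21}$$

Here $dx^\mu/d\lambda=\xi^\mu$, components refer to a parallel-transported screen, and $P\ll1$ is assumed. For a twist-free vector field, $F_{\mu\nu}=u_\nu a_\mu-u_\mu a_\nu$, and (21) becomes

$$P=\frac1{2K_B}\Big|\int\big[K_B\,a+(2-K_B)\,p\big]_\perp\,dl\Big|^2,\tag{22}$$

where $dl$ is length measured in the frame of $u$. The loss is independent of frequency and polarization. The mass of the AeST vector modes enters only at the next order in $\epsilon$.

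## Discussion and conclusions

Among actions of the form (2), the theories with decoupled luminal tensor modes are exactly those in (10). This turns the sufficient condition of [6] into a necessary and sufficient one, for arbitrary nonlinear Lagrangians, any number of scalars and arbitrary backgrounds.

In the scalar-tensor literature, untuned luminality has meant stability under changes of the background [5]. For the theories studied here that requirement does not suffice to select (10), as the family (16) shows. Stability under a change of the single constant $t$ does suffice, even when nothing is assumed about the polarizations.

Equal speeds also do not imply identical propagation. In AeST, gravitational waves arrive with the light but lose part of their flux to vector waves. By (22), the loss grows as $1/K_B$ at small $K_B$ for a given scalar gradient.

We have not enumerated all tuned theories, and (16) need not exhaust them. Lagrangians with second derivatives that cannot be removed by partial integration lie outside our analysis. The stability of the additional modes, Solar System tests and cosmology impose further conditions on (10) and (16), which we have not examined.

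## Appendix A: Dependence on the scalar gradients

Fix $A$ and set $\tau_{ijk}=\partial T_{ij}/\partial p^A_k$. We must solve $\tau_{ijk}e^{ij}n^k=0$ for all $n$ and all $e\in{\rm TT}(n)$.

The solutions form a rotation-invariant subspace of the product of spin 2 and spin 1. That product contains spins 1, 2 and 3 once each, so it suffices to test the three components.

- The spin-1 tensors are the traceless parts in $ij$ of $\delta_{k(i}v_{j)}$. They are solutions because $en=0$.
- The spin-2 tensor $\epsilon_{kl(i}s_{j)l}$ with $s={\rm diag}(1,-1,0)$ fails for $n=\hat z$ and $e=\hat x\otimes\hat y+\hat y\otimes\hat x$.
- The spin-3 tensor $\partial_i\partial_j\partial_k[z(x^2-y^2)]$ fails for $n=\hat z$ and $e={\rm diag}(1,-1,0)$.

Hence there are vectors $v^A(p)$ such that, for every constant traceless symmetric $e$,

$$\frac{\partial(e\cdot T)}{\partial p^A}=e\,v^A .$$

Define $w^{AB}_{jl}=\partial v^A_j/\partial p^B_l$. If $\mathcal L$ is only $C^2$, mollify $T$ in $p$ first; the equations are linear with constant coefficients, so this is harmless. Equality of mixed derivatives gives

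$$e\,w^{AB}=(w^{BA})^{\mathsf T}e .$$

Apply this to a unit vector $n$, with $0\neq e\in{\rm TT}(n)$. The right side vanishes and the kernel of $e$ is spanned by $n$, so $w^{AB}n$ is parallel to $n$. As this holds for every $n$, we have $w^{AB}=2\beta_{AB}\mathbb 1$. The same relation then gives $\beta_{AB}=\beta_{BA}$.

Each component $v^A_j$ now depends only on the $j$-th components of the $p^B$. So does $\beta_{AB}=\frac12\partial v^A_j/\partial p^B_j$ (no sum over $j$). This holds for each $j$, so $\beta_{AB}$ is independent of $p$.

Therefore $T$ is the traceless part of $\beta_{AB}\,p^A\otimes p^B$, plus terms constant or linear in $p$. Rotation covariance excludes the latter, since they cannot carry spin 2.

## Appendix B: The shear kinetic form

Let $\hat M=M/f$, regarded as an invertible symmetric operator on traceless symmetric tensors. We assume that (15) has a kernel of dimension at least two for every $n$, and show that $\hat M$ is the identity.

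Let $P_n=\mathbb 1-n\otimes n$, and let $\mathcal S_n$ be the three-dimensional space of symmetric tensors transverse to $n$. Define

$$Eh=P_nhP_n,\qquad \Gamma s=s-P_n\,{\rm tr}\,s\quad(s\in\mathcal S_n).$$

Then $\Gamma^2=1$, and the adjoint of $E$ sends $s$ to its traceless part $s^\circ$. For traceless $h$,

$$Eh\cdot\Gamma Eh=h\cdot h-2|hn|^2 ,$$

so (15) is $f$ times the form of the operator $\hat M-E^{\mathsf T}\Gamma E$.

If $h$ is in the kernel of this operator, put $s=\Gamma Eh$. Then $h=\hat M^{-1}s^\circ$ and $\Gamma s=E\hat M^{-1}s^\circ$. The map $h\mapsto s$ is therefore injective, and its image lies in the kernel of the restriction to $\mathcal S_n$ of

$$\Omega(s,s')=s^\circ\cdot\hat M^{-1}s'^\circ-s\cdot s'+{\rm tr}\,s\;{\rm tr}\,s' .$$

The form $\Omega$ is defined on all symmetric tensors and does not depend on $n$. We have shown that its restriction to every $\mathcal S_n$ has rank at most one.

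Any two vectors $v$ and $w$ are transverse to some $n$. The polynomial $D(v,w)=\Omega(v\otimes v,w\otimes w)$ thus satisfies

$$D(v,w)^2=D(v,v)\,D(w,w).$$

Since $\Omega(\mathbb 1,s)=2\,{\rm tr}\,s$, the form $\Omega$ is nonzero. The tensors $v\otimes v$ span the symmetric tensors, so $D$ is nonzero, and there is a $w_0$ with $D_0=D(w_0,w_0)\neq0$.

Put $\ell(v)=D(v,w_0)$. Then $D(v,v)=\ell(v)^2/D_0$, and hence

$$D(v,w)^2=\ell(v)^2\ell(w)^2/D_0^2 .$$

Two polynomials with equal squares agree up to an overall sign, so $D(v,w)=\pm\ell(v)\ell(w)/D_0$. Thus $\Omega$ has rank one. The identity $\Omega(\mathbb 1,s)=2\,{\rm tr}\,s$ then fixes

$$\Omega(s,s')=\tfrac23\,{\rm tr}\,s\;{\rm tr}\,s' .$$

For traceless $s$ and $s'$ this reads $s\cdot\hat M^{-1}s'=s\cdot s'$. Hence $\hat M$ is the identity.
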